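\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\Pcl}{P_{\rm cl}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Energy-Determinate Quantum Jump Dynamics\\ at Arbitrary Vertices}\\[0.5cm]
{\large\bf Existence, Linearity, and Almost-Everywhere Uniqueness}\\[1.2cm]
{\large\bf Abstract}
\end{center}

Cosmic energy determinacy requires matter to be always in an eigenstate of a metric-dependent Hamiltonian, with quantum jumps where levels branch. We show that the jump rule proposed for this purpose fails under back-reaction: the self-consistent outgoing states need not be orthogonal. We then construct a consistent dynamics for finitely many metric variables and any twice differentiable Hamiltonian with discrete spectrum. It exists for every initial eigenstate, with no assumption on level crossings. It is linear and completely positive, and the Einstein evolution equations and the Hamiltonian constraint hold on every trajectory. For a class of Hamiltonians that includes all analytic ones, it is unique for almost all initial data and obeys the original jump rule. For analytic Hamiltonians, almost all initial data produce no jump at all.

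\newpage

\section*{Introduction}

A classical metric sourced by quantum matter must be able to survive a quantum jump. Mashkevich [1] proposed that the coupling to the metric is itself the cause of jumps. By his principle of cosmic energy determinacy, the state always belongs to one level of the Hamiltonian $H[g]$. It is transported along that level until it reaches a vertex, where levels meet, and there it jumps with Born probabilities.

The construction of [1] makes three assumptions. Vertices do not accumulate; the level projectors have one-sided limits and derivatives there; and the outgoing projectors do not depend on the outcome of the jump. The last assumption is the critical one. The state fixes the acceleration of the metric, and where levels are tangent the acceleration helps to fix the projectors. A feedback of this kind was noticed in the earlier paper [2], where an auxiliary state, in general different from the outgoing one, was made to source the acceleration. The sequel [3] assumes that the Hamiltonian is smooth in time and finds contact of infinite order at a tangency. None of these papers proves that the coupled equations have solutions.

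Related theories supply parts of what is needed. Frequent measurement of a prescribed smooth projector produces Kato's parallel transport [4--6]. The adiabatic limit with back-reaction is known when the spectral decomposition is smooth, and it can be nonunique at a conical crossing [7,8]. Completely positive classical--quantum dynamics can be built from measurement and feedback [9,10]. With a finite decoherence rate, however, back-reaction requires noise in the classical variables [11], and in cosmology this noise violates the Hamiltonian constraint [12]. That the noise can be reduced at the price of rapid decoherence was observed in [13].

The aim of this paper is to remove all three assumptions. We show that the third is false in general (Proposition 1). We prove that a linear dynamics with exact determinacy and an exact constraint nevertheless exists through arbitrary vertices (Theorem 1). Finally we give conditions under which it is unique (Theorem 2) and under which it has no jumps (Theorem 3). Besides measurement and feedback, the method borrows the martingale problem of Stroock and Varadhan [14] and an avoidance argument of the kind used by Aizenman [15].

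\section{The physical system}

\subsection{Metric and matter}

The metric is described by $q\in\mathbb R^d$ and conjugate momenta $p$. We write $z=(q,p)$ and denote the gravitational Hamiltonian by $K(z)$. Matter has a positive Hamiltonian $H(q)$ on a separable Hilbert space. Throughout we assume:
\begin{itemize}
\item $K$ is $C^2$ and is bounded together with its first and second derivatives.
\item $R(q)=H(q)^{-1}$ is a positive, injective, compact operator. It is $C^2$ in the operator norm and constant outside a bounded set.
\end{itemize}
The conditions at infinity are only cutoffs. They can be met by replacing $K$ with $\chi_1K$ and $R$ with $\chi_2R+(1-\chi_2)R(q_*)$, where $\chi_1,\chi_2$ are bump functions. The results then apply to the original model until it leaves a compact region, which may be as large as we please.

If a density operator $\rho$ satisfies $H(q)\rho=\eps\rho$, we define
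\begin{equation}\label{force}
\Tr\rho\,\partial_qH=-\eps^2\Tr\rho\,\partial_qR .
\end{equation}
This agrees with the usual meaning when $H$ itself is differentiable.

The basic example is a homogeneous flat torus, with $q=(h_{ij})$ and $K$ the ADM Hamiltonian at unit lapse. Matter may be a massive scalar field with finitely many modes, in the sector of zero total momentum. In that sector the $0i$ Einstein equations hold identically. The $00$ equation is $K+\eps=0$, and given this, Hamilton's equations are the six $ij$ equations.

\subsection{Regular points and walls}

Let $\eps$ be an eigenvalue of $H(q)$. The pair $(q,\eps)$ is \emph{regular} if, for all $q'$ near $q$, the operator $H(q')$ has only one distinct eigenvalue near $\eps$. Its multiplicity is arbitrary. This eigenvalue $\eps_l$ and its projector $P_l$ are then $C^2$, and
\begin{equation}\label{HF}
-\eps_l^2\,P_l(\partial_qR)P_l=(\partial_q\eps_l)P_l .
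\end{equation}
Every other pair is a \emph{vertex}.

Near a vertex, let $\Pcl(q')$ be the projector on the cluster of eigenvalues near $\eps$. The vertex is a \emph{wall point} if on a neighborhood $V$ of $q$ there are the following $C^2$ objects: a function $\phi$ with $\phi(q)=0$ and $\nabla\phi\ne0$, and, for each sign, functions $\eps_l^\pm$ and mutually orthogonal projectors $P_l^\pm$, such that
\begin{equation}\label{wall}
\sum_lP_l^\pm=\Pcl\ \text{ on }V,\qquad
H\Pcl=\sum_l\eps_l^\pm P_l^\pm\ \text{ where }\pm\phi\ge0 .
\end{equation}
The $\eps_l^\pm$ are required to be pairwise distinct where $\pm\phi>0$ and all equal where $\phi=0$. The remaining vertices are \emph{singular}.

A path meets a wall \emph{transversally} if $\partial_pK\cdot\nabla\phi\neq0$. We then choose the sign of $\phi$ so that this quantity is positive.

\section{Energy determinacy and equations of motion}

\subsection{Histories}

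An initial datum is a point $z_0$ and a density operator $\rin$ with $H(q_0)\rin=\eps_0\rin$. Put
\begin{equation}
E=K(z_0)+\eps_0,\qquad \eps(z)=E-K(z).
\end{equation}
The Einstein constraint is the case $E=0$, but we allow any $E$.

A \emph{history} consists of a random Lipschitz path $z_t$, $t\ge0$, starting at $z_0$, and a density operator $\rho_t$ that is a Borel function of $t$ and of the path up to time $t$. States that agree for almost all $t$ are identified. Let $\mathcal F_s$ be the $\sigma$-algebra generated by the path up to time $s$.

A \emph{compatible observable} is a norm-$C^1$ family $A(q)$ of bounded operators with $[A(q),R(q)]=0$ for all $q$. We write $\dot A(z)=\partial_qA\cdot\partial_pK$.

We impose four conditions. Here are the first three.

\medskip\noindent
{\bf (A) Determinacy and the constraint.} Almost surely, for all $t$,
\begin{equation}
H(q_t)\rho_t=\eps(z_t)\rho_t .
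\end{equation}

\noindent
{\bf (B) Evolution of the metric.} Almost surely, for almost all $t$,
\begin{equation}
\dot q=\partial_pK,\qquad \dot p=-\partial_qK-\Tr\rho_t\,\partial_qH .
\end{equation}

\noindent
{\bf (C) Born's rule for compatible observables.} For every compatible $A$ and every $s\ge0$,
\begin{equation}\label{C}
\frac d{dt}\Ex\bigl[\Tr\rho_tA(q_t)\,\big|\,\mathcal F_s\bigr]
=\Ex\bigl[\Tr\rho_t\dot A(z_t)\,\big|\,\mathcal F_s\bigr]
\end{equation}
in the sense of distributions on $t>s$. For $s=0$ the initial value of the differentiated function is $\Tr\rin A(q_0)$.

\medskip
Condition (C) says that jumps do not change the mean of any quantity compatible with the energy. In particular, bounded functions of conserved charges keep their means. The condition involves no level projectors, so it is meaningful at every vertex.

The rules of [1] imply (C) whenever they are consistent. Indeed, $A$ commutes with the level projectors and hence with their limits. Therefore neither transport along a level nor a Born jump onto a complete orthogonal family of such limits contributes to (\ref{C}).

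\subsection{Motion along a level}

\begin{lemma}\label{arc}
Assume {\rm(A)--(C)}. While $(q_t,\eps(z_t))$ is regular, $z_t$ follows the Hamiltonian flow of $K+\eps_l$, and
\begin{equation}\label{kato}
\dot\rho=\dot P_l\rho+\rho\dot P_l .
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $\eps(z_t)$ is always an eigenvalue, so it stays on one level $\eps_l$. By (\ref{HF}), condition (B) is Hamilton's system for $K+\eps_l$, which has unique solutions. Thus, if the point at time $s$ is regular, $\mathcal F_s$ determines the path up to the next vertex, and with it $\rho_t$. On that interval the conditional expectations in (\ref{C}) can be dropped.

Take $A=\chi P_lXP_l$, where $\chi(q)$ is a local cutoff and $X$ has finite rank. Since $\rho=P_l\rho P_l$, we obtain
\[
\frac d{dt}\Tr\rho X=\Tr X(\dot P_l\rho+\rho\dot P_l)
\]
wherever $\chi=1$ locally. Countably many choices of $s$, $\chi$ and $X$ suffice.
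\end{proof}

Equation (\ref{kato}) is Eq.~(3.3.5) of [1], here derived from (C). It is the unitary transport generated by $[\dot P_l,P_l]$, so it preserves purity. We always take $\rho_t$ continuous on regular arcs. By (\ref{wall}), it has one-sided limits at a transversal wall crossing.

\subsection{Jumps at walls}

The fourth condition is the jump rule of [1], imposed at transversal wall crossings, where the outgoing projectors cannot depend on the outcome.

\medskip\noindent
{\bf (D) Wall rule.} Suppose that the point at time $s$ is regular and that its trajectory meets its first vertex at time $\tau$, transversally at a wall. Given $\mathcal F_s$, the history continues on the level $\eps_l^+$ with probability $w_l$ and state $\rho_{\tau+0}$, where
\begin{equation}\label{D}
w_l=\Tr P_l^+\rho_{\tau-0},\qquad
\rho_{\tau+0}=P_l^+\rho_{\tau-0}P_l^+/w_l .
\end{equation}

A \emph{solution} is a history satisfying (A)--(D).

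Jumps do occur in some models. Let $b=e^{-1/x^2}$, where $x$ is one of the coordinates. Take $H=2+b\sigma_3$ for $x\le0$ and $H=2+b\sigma_1$ for $x\ge0$. Every transversal crossing of $x=0$ is then a jump with $w_1=w_2=1/2$.

\section{A vertex at which the original rule fails}

\subsection{The outgoing states}

Let $q=(x,y)$ and, near the initial point,
\begin{equation}\label{ex}
K=\tfrac12(p_x^2+p_y^2)-2x-\tfrac52,\qquad
H=2+x\sigma_3+\tfrac12y^2\sigma_1 .
\end{equation}
Start at the vertex $x=y=0$ with $p_x=0$ and $p_y=1$, so that $E=0$.

\begin{proposition}
Along every path satisfying {\rm(A)} and {\rm(B)}, the state tends as $t\downarrow0$ to one of two fixed pure states $P_+$, $P_-$. Both occur, and they are not orthogonal.
\end{proposition}

\begin{proof}
With $n_i=\Tr\rho\sigma_i$, the equations are
\begin{equation}
\ddot x=2-n_3,\qquad \ddot y=-yn_1 .
\end{equation}
Hence $y=t+O(t^3)$ and $t^2/2\le x\le3t^2/2$. For small $t>0$ the ratio $u=2x/y^2$ lies in $[1/2,4]$, and the two levels are distinct. The path therefore stays on one of them, labelled $\nu=\pm1$, and
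\begin{equation}\label{bloch}
n=\nu\,\frac{(1,0,u)}{\sqrt{1+u^2}} .
\end{equation}
Put $\gamma(u)=u/\sqrt{1+u^2}$. Integration gives
\begin{equation}
u(t)=\frac{t^2}{y^2}\cdot\frac2{t^2}\int_0^t(t-t')\bigl[2-\nu\gamma(u(t'))\bigr]dt' .
\end{equation}
The equation $u+\nu\gamma(u)=2$ has a unique root $u_\nu$, and $1<u_+<2<u_-<3$. On $[1/2,4]$ we have $0<\gamma'<3/4$. Consequently
\[
\limsup_{t\downarrow0}|u-u_\nu|\le\tfrac34\limsup_{t\downarrow0}|u-u_\nu| ,
\]
so $u\to u_\nu$. The limiting states are given by (\ref{bloch}) with $u=u_\pm$. Their Bloch vectors are not antipodal, because $u_+\ne u_-$.

To obtain a path on a given level, start on it at time $\eta>0$ with $(x,y,\dot x,\dot y)=(\eta^2,\eta,2\eta,1)$. Then $y\ge t/2$ up to a time independent of $\eta$, so the motion stays regular, and the accelerations are bounded. By the Arzel\`a--Ascoli theorem a subsequence converges, as $\eta\to0$, to the required path.
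\end{proof}

\subsection{Consequences}

Equation (5.1.5) of [1] obtains the outgoing projectors from $H(q_0+\dot q_0\tau)=2+\frac12\tau^2\sigma_1$. This gives $(1\pm\sigma_1)/2$, and neither is a possible outgoing state.

Using $P_\pm$ instead does not repair the rule, since $P_++P_-\ne1$. For example, the reversed upper path $(x(-t),-y(-t))$ arrives at the vertex in the state $P_+$. Its Born probabilities would add up to
\begin{equation}
1+\Tr P_+P_->1 .
\end{equation}
A general dynamics must therefore allow jumps that are not projections onto an orthogonal family.

\section{Dynamics with a finite time step}

\subsection{Sharp energy and sharp force}

At a given $q$, begin with the list of eigenprojectors of $H(q)$. For a projector $\Pi$ in the list, with energy $e$, consider the operators $-e^2\Pi(\partial_aR)\Pi$, $a=1,\dots,d$. If they are not all multiples of $\Pi$, take the first one that is not, and replace $\Pi$ by its spectral projectors in the range of $\Pi$. Repeat this step. Ranks decrease, so the procedure ends within each eigenspace.

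The result is an orthogonal resolution of the identity $\{\Pi_j(q)\}$ with
\begin{equation}\label{sharp}
H\Pi_j=e_j\Pi_j,\qquad -e_j^2\,\Pi_j(\partial_qR)\Pi_j=f_j\Pi_j,\qquad f_j\in\mathbb R^d .
\end{equation}
If eigenvalues are ordered at each stage, these objects are Borel functions of $q$.

\begin{lemma}\label{comm}
{\rm(i)} Every compatible $A(q)$ commutes with every $\Pi_j(q)$.
{\rm(ii)} A regular level is not split.
{\rm(iii)} On a wall, each $\Pi_j$ in the cluster is a sum of some of the $P_l^+$.
\end{lemma}

\begin{proof}
(i) The operator $A$ commutes with each eigenprojector $P$. Differentiating $[A,R]=0$ and compressing by $P$ gives $[A,P(\partial_aR)P]=0$. So if $A$ commutes with $\Pi\le P$, it commutes with $\Pi(\partial_aR)\Pi$ and with its spectral projectors. The claim follows by induction.

(ii) This follows from (\ref{HF}).

(iii) Differentiate $R\Pcl=\sum_l(\eps_l^+)^{-1}P_l^+$ from the side $\phi>0$. On the wall all $\eps_l^+$ have a common value $\eps$, and $\Pcl(\partial_a\Pcl)\Pcl=0$. Hence
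\[
-\eps^2\Pcl(\partial_aR)\Pcl=\sum_l(\partial_a\eps_l^+)P_l^+ .
\]
The procedure therefore produces only sums of the $P_l^+$.
\end{proof}

\subsection{The step}

Fix $\delta>0$ and a number $M\ge E-\inf K+1$. Let $\Phi_\delta$ be the Hamiltonian flow of $K$.

At step $k\ge0$, choose the outcome $j$ with probability $\Tr\Pi_j(q_k)\rho_{k-1}$, where $\rho_{-1}=\rin$. Let $\rho_k$ be $\Pi_j\rho_{k-1}\Pi_j$, normalized. Write $e_k,f_k$ for the energy and force of this outcome, and set
\begin{equation}\label{step}
z_{k+1}=\Phi_\delta\bigl(q_k,\;p_k-\delta f_k\,1_{\{e_k\le M\}}\bigr).
\end{equation}
Let $\mathcal G_k$ be generated by the outcomes $0,\dots,k$. It determines $z_{k+1}$.

Define $z^\delta_t$ by linear interpolation, and put $\rho^\delta_t=\rho_k$ for $k\delta\le t<(k+1)\delta$. By (\ref{sharp}), the applied forces are bounded by $M^2\sup\|\partial_qR\|$. Thus all paths are $L$-Lipschitz, with $L$ independent of $\delta$ and $\rin$, and
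\begin{equation}\label{dq}
q_{k+1}-q_k=\delta\,\partial_pK(z_k)+O(\delta^2).
\end{equation}

The path depends on the outcomes alone. A sequence of outcomes carries the unnormalized state $W\rin W^*$, where $W$ is the product of the chosen projectors. Hence the scheme is linear and completely positive in $\rin$.

\subsection{The constraint}

\begin{lemma}\label{energy}
For $T>0$ and $0<\eta<1$,
\begin{equation}
{\rm Prob}\Bigl\{\max_{k\delta\le T}|e_k+K(z_k)-E|\ge\eta\Bigr\}\le C_T\,\delta/\eta^2 .
\end{equation}
The constant does not depend on gaps between levels.
\end{lemma}

\begin{proof}
Put $r_k=1/e_k$ and $\Delta=R(q_{k+1})-R(q_k)$, so that $\|\Delta\|=O(\delta)$. Given $\mathcal G_k$, the number $r_{k+1}$ has the spectral distribution of $R(q_{k+1})$ in the state $\rho_k$. Since $(R(q_{k+1})-r_k)\rho_k=\Delta\rho_k$,
\begin{equation}\label{mom}
\Ex[r_{k+1}-r_k\,|\,\mathcal G_k]=\Tr\rho_k\Delta,\qquad
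\Ex[(r_{k+1}-r_k)^2\,|\,\mathcal G_k]=\Tr\rho_k\Delta^2=O(\delta^2).
\end{equation}

Let $v(r)=1/r$ for $r\ge1/M$. Continue $v$ to $[0,1/M]$ by its second-order Taylor polynomial at $1/M$. Then $v$ is $C^2$ with bounded derivatives, and $v\ge M$ on $[0,1/M]$. Put
\[
Y_k=v(r_k)+K(z_k)-E,\qquad Y_0=0 .
\]
If $|Y_k|<1$, then $v(r_k)<M$, and so $v(r_k)=e_k<M$. In that case (\ref{sharp}), (\ref{dq}) and (\ref{mom}) give
\[
\Ex[v(r_{k+1})-v(r_k)\,|\,\mathcal G_k]
=-e_k^2\Tr\rho_k\Delta+O(\delta^2)
=\delta f_k\cdot\partial_pK(z_k)+O(\delta^2).
\]
The flow $\Phi_\delta$ conserves $K$, so
\[
K(z_{k+1})-K(z_k)=-\delta f_k\cdot\partial_pK(z_k)+O(\delta^2).
\]
The first-order terms cancel.

Stop $Y$ when $|Y_k|$ first reaches $1$. The increments of the stopped process have conditional mean and conditional second moment $O(\delta^2)$. Up to time $T$, it is therefore the sum of a drift $O(\delta)$ and a martingale of variance $O(\delta)$. Doob's inequality completes the proof.
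\end{proof}

\section{Dynamics in continuous time}

\subsection{Existence and linearity}

Call a function of $t$ and of the path \emph{causal} if it depends on the path only up to time $t$ and vanishes for all sufficiently large $t$.

\begin{theorem}
For every $z_0$ and every eigenspace of $H(q_0)$, one can assign a solution to each state $\rin$ in that eigenspace so that the following holds. For every bounded continuous causal $g\ge0$, the map
\begin{equation}\label{CP}
\rin\longmapsto\Ex\int_0^\infty g(t,z)\,\rho_t\,dt
\end{equation}
is the restriction of a completely positive linear map. In particular, the law of the metric depends affinely on $\rin$.
\end{theorem}

Vertices may accumulate or occupy a set of times of positive measure, and the projectors need not have limits. By linearity, the metric cannot distinguish two ensembles with the same density operator. At the vertex (\ref{ex}), the theorem gives the two branches probabilities $\Tr\rin M_\pm$, with $M_\pm\ge0$ and $M_++M_-=1$.

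The proof occupies the rest of this section.

\subsection{The limit}

A unit vector in the spectral subspace $\{H(q)\le M\}$ has the form $R(q)\xi$ with $\|\xi\|\le M$. The operators $R(q)$ form a norm-compact set of compact operators, so all such vectors lie in one compact set. The closed convex hull $S$ of the corresponding pure states is compact in trace norm.

Thus $\rho_k\in S$ whenever $e_k\le M$. For the compactness argument, replace $\rho_k$ by $\rin$ when $e_k>M$. By Lemma \ref{energy}, on bounded time intervals this replacement has probability tending to zero.

The space $\Omega$ of $L$-Lipschitz paths from $z_0$ is compact for locally uniform convergence. Choose $t$ independently with distribution $e^{-t}dt$. The laws of $(t,z^\delta,\rho_t^\delta)$ on $[0,\infty)\times\Omega\times S$ are tight. Hence any sequence $\delta\to0$ has a subsequence along which they converge.

The first two coordinates of the limit have a law $e^{-t}dt\otimes\mu$. Take $\mu$ as the law of the path. Define $\rho_t$ as the conditional mean of the third coordinate, given $t$ and the path up to $t$. Then
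\begin{equation}\label{lim}
\Ex\int\Tr\rho^\delta_t\,\Gamma(t,z^\delta)\,dt\ \longrightarrow\
\Ex\int\Tr\rho_t\,\Gamma(t,z)\,dt
\end{equation}
for every bounded causal Borel operator function $\Gamma$ that is norm-continuous at $(dt\otimes\mu)$-almost every point. The right sides, for continuous $\Gamma$, determine the history.

The initial eigenspace is finite-dimensional. Choose the subsequence to work for finitely many states that span its Hermitian operators. The left side of (\ref{lim}) is linear in $\rin$, so for continuous $\Gamma$ it converges for every $\rin$. For each $\rin$, all further subsequential limits therefore give the same history.

The map (\ref{CP}) is a pointwise weak limit of completely positive maps, and so is completely positive. It remains to check (A)--(D).

\subsection{Determinacy and the equations for the metric}

Use (\ref{lim}) with $\Gamma=1_{\{t\le T\}}\,(\eps(z_t)R(q_t)-1)^2$. By Lemma \ref{energy} the left side tends to zero. Hence
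\[
\eps(z_t)R(q_t)\rho_t=\rho_t
\]
for almost all $t$, almost surely. The set of $z$ for which $\eps(z)R(q)-1$ is not invertible is closed. So, almost surely, $\eps(z_t)$ is an eigenvalue for \emph{all} $t$. On the exceptional null set of times, redefine $\rho_t$ as the normalized eigenprojector. This proves (A).

The equation for $q$ passes to the limit directly from (\ref{dq}). For $p$, put
\begin{equation}
N_t=p_t-p_0+\int_0^t\bigl[\partial_qK-\eps(z_{t'})^2\Tr\rho_{t'}\,\partial_qR\bigr]dt' .
\end{equation}
The same expression $N^\delta_t$ for the scheme is bounded. It tends to zero in probability by (\ref{sharp}), (\ref{step}) and Lemma \ref{energy}.

Let $s<t$, and let $g$ be a continuous function of the path on $[0,s]$. By (\ref{lim}),
\[
\Ex\,g\,(N_t-N_s)=\lim\Ex\,g\,(N^\delta_t-N^\delta_s)=0 .
\]
Thus $N$ is a martingale with Lipschitz paths and $N_0=0$. Such a martingale vanishes identically, which proves (B).

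\subsection{Compatible observables}

By Lemma \ref{comm}(i) and (\ref{dq}),
\begin{align}
\Ex[\Tr\rho_{k+1}A(q_{k+1})\,|\,\mathcal G_k]&=\Tr\rho_kA(q_{k+1})\nonumber\\
&=\Tr\rho_kA(q_k)+\delta\Tr\rho_k\dot A(z_k)+o(\delta),\label{one}
\end{align}
uniformly on bounded time intervals.

Let $g$ be as above, and let $\theta$ be a $C^1$ function with compact support in $(s,\infty)$. Multiply (\ref{one}) by $g\,\theta(k\delta)$, take expectations, sum by parts, and apply (\ref{lim}). The result is
\begin{equation}\label{weak}
\Ex\,g\int\bigl[\theta'(t)\Tr\rho_tA(q_t)+\theta(t)\Tr\rho_t\dot A(z_t)\bigr]dt=0 .
\end{equation}
This is (\ref{C}). If $s=0$, $g=1$ and $\theta(0)\neq0$, the same calculation gives $-\theta(0)\Tr\rin A(q_0)$ on the right. This is the initial condition, and (C) is proved.

\subsection{The wall rule}

Consider a point of phase space at which a wall is met transversally. Choose a neighborhood $\mathcal W$ of it and $\eta>0$ with the following property. For a time $2\eta$, every $L$-Lipschitz path starting in $\mathcal W$ has $q\in V$, has $\eps(z)$ in the energy window of the cluster, and has $\partial_pK\cdot\nabla\phi\ge c>0$.

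Fix $l$ and a finite-rank operator $X$. Put
\begin{equation}
A^+=P_l^+XP_l^+,\qquad A^-=\sum_mP_m^-A^+P_m^- .
\end{equation}
Let $A=A^+$ for $\phi\ge0$ and $A=A^-$ for $\phi<0$. This $A$ may be discontinuous. By Lemma \ref{comm}(ii) and (iii), it still commutes with all the $\Pi_j(q)$.

Take $g$ with support in $\{z_s\in\mathcal W\}$ and $\theta$ with support in $(s,s+\eta)$. During this interval $\phi(q_k)$ increases when $\delta$ is small. Thus (\ref{one}) holds at every step, except for at most one step with $\phi(q_k)<0\le\phi(q_{k+1})$.

At that step, $\rho_k$ is either supported in one $P_m^-(q_k)$ or orthogonal to $\Pcl(q_k)$. In both cases
\[
\Tr\rho_kA^+(q_k)=\Tr\rho_kA^-(q_k),
\]
so the step contributes only $O(\delta)$. A limiting path is on the wall at no more than one time in the interval, so (\ref{lim}) still applies. Hence (\ref{weak}) holds for this $A$. On $\{z_s\in\mathcal W\}$, the function $\Ex[\Tr\rho_tA(q_t)|\mathcal F_s]$ therefore has a Lipschitz version on $(s,s+\eta)$.

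Now suppose that the path from $z_s$ reaches the wall at $\tau\in(s,s+\eta)$. Both $\tau$ and $\rho_{\tau-0}$ are determined by $\mathcal F_s$. After $\tau$ the path follows one of the finitely many levels $\eps_m^+$, and it is unique on each. Let $w_m$ be their conditional probabilities and $\rho^m_{\tau+0}$ the limiting states supplied by Lemma \ref{arc}. Equating the two one-sided limits of the Lipschitz function at $\tau$ gives
\begin{equation}
\Tr\rho_{\tau-0}P_l^+XP_l^+=w_l\Tr\rho^l_{\tau+0}X .
\end{equation}
As $X$ varies, this is (\ref{D}).

Countably many $\mathcal W$ and $X$, together with rational $s$, cover all transversal crossings. Earlier conditioning times on the same regular arc give the same result, because the motion along the arc is deterministic. This proves (D) and Theorem 1.\hfill$\square$

\section{Uniqueness and the occurrence of jumps}

\subsection{Tame Hamiltonians}

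Let $U\subset\mathbb R^d$ be open, and let $Z$ be the set of $q\in U$ that carry a singular vertex. Call $H$ \emph{tame in $U$} if $Z$ has zero $(d-1)$-dimensional Hausdorff measure.

Let $\mathcal U\subset U\times\mathbb R^d$ be an open set on which $\partial_pK\neq0$, so that the metric is not at rest. Fix $E$, for instance $E=0$. The points $z\in\mathcal U$ for which $(q,E-K(z))$ is regular form a $C^2$ hypersurface, the regular constraint surface. ``Almost every'' refers to its surface measure.

\begin{theorem}
Let $H$ be tame in $U$. For almost every $z_0$ on the regular constraint surface, and for every initial state on the corresponding level, the solution is unique in law until it leaves $\mathcal U$. Almost surely, up to that time its vertices are isolated transversal wall crossings. It is the Markov process defined by Lemma \ref{arc} and {\rm(\ref{D})}, and pure states remain pure.
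\end{theorem}

\begin{proof}
Call a point \emph{bad} if it is a singular vertex, or a wall point with $\partial_pK\cdot\nabla\phi=0$. The bad points form a closed set. Take an open $\mathcal U'$ with compact closure in $\mathcal U$. Let $\zeta$ be the first time at which the path is at a bad point or outside $\mathcal U'$.

Before $\zeta$, vertices are isolated, so each compact subinterval of $[0,\zeta)$ contains finitely many. Lemma \ref{arc} and (D) thus determine the law of the history before $\zeta$. It suffices to prove that, for almost every $z_0$, the path almost surely does not stop at a bad point of $\mathcal U'$.

\emph{An occupation bound.} Take a small patch $D\subset\mathcal U'$ of the constraint surface, on a level $l$. Near it, use coordinates $(w,E')$, where $w\in D$ and $E'=K+\eps_l$. For a continuous, compactly supported $a(q)\ge0$, put
\begin{equation}
O_a(z_0)=(\Tr P_l)\;\Ex\int_0^{\min(T,\zeta)}a(q_t)\,dt ,
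\end{equation}
with initial state $P_l/\Tr P_l$. The branch weights are linear and positive in the initial state, and $\rin\le P_l$. Hence $O_a$ bounds the corresponding expectation for every $\rin$.

The function $O_a$ is lower semicontinuous. Indeed, any finite sequence of transversal crossings persists under a small change of $z_0$, and its times, trajectories and weights vary continuously.

We claim that
\begin{equation}\label{occ}
\int_DO_a(w,E)\,dw\le C\int a\,dq ,
\end{equation}
with $C$ independent of $a$.

To prove this, let $D_\eta=\{w\in D,\ |E'-E|<\eta\}$. Run the scheme of Section 4, with one common $M$, from the operator-valued density $\varrho_0(z)=1_{D_\eta}(z)P_l(q)$. Write $\bar f_j=f_j1_{\{e_j\le M\}}$. Both $\Phi_\delta$ and the shears $p\mapsto p-\delta\bar f_j(q)$ preserve Lebesgue measure. The density before each measurement therefore obeys
\begin{equation}
\varrho_{k+1}(\Phi_\delta(q,p))=\sum_j\Pi_j(q)\,\varrho_k\bigl(q,p+\delta\bar f_j(q)\bigr)\,\Pi_j(q).
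\end{equation}
Since $\varrho_0\le1$, induction gives $\varrho_k\le1$ for all $k$.

Let $\chi(z)$ be continuous and compactly supported in $\mathcal U$, with $0\le\chi\le1$ and $\chi=1$ on $\mathcal U'$. Consider the mean of
\begin{equation}\label{count}
a(q_k)\,\chi(z_k)\,1_{\{e_k\le M,\ |e_k+K(z_k)-E|<2\eta\}},
\end{equation}
integrated over initial points with the weight $\varrho_0$. The number of eigenvalues up to $M$, counted with multiplicity, is bounded uniformly in $q$. For each of them and each $q$, the momenta allowed in (\ref{count}) have volume $O(\eta)$, because $\partial_pK\neq0$ on the support of $\chi$. Since $\varrho_k\le1$, the integrated mean is at most $C\eta\int a\,dq$.

Multiply by $\delta$, sum over $k\delta\le T$, and let $\delta\to0$ along a sequence. For each initial point, Lemma \ref{energy} removes the indicator in the limit. By Section 5, every subsequence has a further subsequence converging to a solution, and all solutions agree before $\zeta$. So the lower limit of the sum at that initial point is at least $O_a$. Fatou's lemma yields
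\[
\int_{D_\eta}O_a\,dz\le C\eta\int a\,dq .
\]
Divide by $\eta$ and let $\eta\to0$. Lower semicontinuity and Fatou's lemma give (\ref{occ}).

\emph{Singular vertices.} Fix $t_0>0$ and consider the event $t_0<\zeta\le T$, $q_\zeta\in Z$. For $d=1$ the set $Z$ is empty. Otherwise cover it by balls of radii $r_i<t_0$, with $\sum_ir_i^{d-1}$ arbitrarily small.

If $q_\zeta$ lies in the $i$th ball, the path spends the interval $(\zeta-r_i,\zeta)$ in the concentric ball of radius $(1+L)r_i$. Choose $a_i\ge1$ on that ball with $\int a_i\le Cr_i^d$. For every $\rin$, the probability of the event is at most $\sum_iO_{a_i}/r_i$. By (\ref{occ}), the integral of this bound over $D$ is at most $C\sum_ir_i^{d-1}$. The probability is therefore zero for almost every $w$.

\emph{Tangential contact.} Cover the walls by countably many compact pieces, and fix one. Suppose the path touches it tangentially at $\zeta\in(t_0,T]$. The function $\phi(q_t)$ has a Lipschitz derivative, and both vanish at $\zeta$. For small $r$, the path thus spends $(\zeta-r,\zeta)$ in a strip $|\phi|\le Cr^2$, of volume $O(r^2)$. The same argument bounds the probability by a function whose integral over $D$ is $O(r)$. Again the probability vanishes almost everywhere.

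Finally, take countably many $t_0$, $T$, $D$ and $\mathcal U'$.
\end{proof}

The exceptional set cannot be removed, even for a polynomial $H$. In (\ref{ex}), every compatible $A$ commutes at the origin with both $\sigma_3$ and $\sigma_1$, so it is a scalar there. The origin is not a wall point. Hence, for a trajectory that arrives at this vertex, any probabilities for the two outgoing branches satisfy (A)--(D) near the vertex.

\subsection{Analytic Hamiltonians}

\begin{theorem}
If $R$ is real-analytic in $U$, then $H$ is tame in $U$. For almost every $z_0$ on the regular constraint surface and every initial state on its level, the solution is deterministic and has no jump until it leaves $\mathcal U$.
\end{theorem}

The proof uses Rellich's splitting argument; see [16] for the general theory of analytic families in several parameters.

\begin{proof}
Here ``null'' refers to $(d-1)$-dimensional Hausdorff measure. Near any vertex, an analytic frame for $\Pcl$ reduces the cluster to an analytic Hermitian matrix $h(q)$ on a ball. Countably many such clusters suffice.

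Let $m$ be the largest number of distinct eigenvalues of $h$ on the ball. The Gram determinant of $1,h,\dots,h^{m-1}$ is analytic and not identically zero. Off its zero set there are exactly $m$ distinct eigenvalues, and all are regular.

By \L ojasiewicz's theorem [17], this zero set has a locally finite stratification into analytic submanifolds of dimension at most $d-1$. So, away from a null set, it is locally an analytic hypersurface $\Sigma=\{\phi=0\}$.

We claim that near every point of $\Sigma$ outside a null set,
\begin{equation}\label{an}
h=\sum_i\lambda_iP_i ,
\end{equation}
with analytic $\lambda_i$ and analytic orthogonal projectors $P_i$. We use induction on the size of $h$, working locally on a connected piece of $\Sigma$.

The claim is clear if $h$ is scalar. Otherwise its traceless part is $\phi^kh_1$, where $k\ge0$ and $h_1$ is analytic and not identically zero on $\Sigma$. Outside a null subset of $\Sigma$, the traceless matrix $h_1$ is nonzero and so has at least two distinct eigenvalues. Its Riesz projectors split $h$ into smaller analytic blocks, to which the induction hypothesis applies.

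Merge the $\lambda_i$ that are identically equal. There remain $m$ of them, and they are distinct off $\Sigma$. After discarding another null set, any two that agree at a point of $\Sigma$ agree on $\Sigma$ near that point. Every remaining vertex is then a wall point with $P_l^+=P_l^-$. Thus $H$ is tame.

Such points are dense in every wall. By continuity, the families $\{P_l^+\}$ and $\{P_l^-\}$ coincide at all wall points. In (\ref{D}), one outcome therefore has probability one and leaves the state unchanged. Theorem 2 now gives the result.
\end{proof}

\subsection{Scope}

Energy determinacy is compatible with back-reaction, linearity and the Hamiltonian constraint at every kind of vertex. For tame Hamiltonians the formulas of [1] describe almost every history. They can produce jumps on a set of initial data of positive measure only if the Hamiltonian is not analytic in the metric.

The results have two limitations. First, the metric has finitely many degrees of freedom, and the local constraints of an inhomogeneous spacetime are not treated. Second, beyond singular vertices and tangential contacts, Theorem 1 gives a consistent linear law but does not single one out. We have not shown that this law can always be chosen Markovian, or chosen to keep the state pure.

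\end{document}
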